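\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title{A uniform bound in Wirsing's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Wirsing's problem when the bounds for the degree and for the Mahler measure are both prescribed. For every $\xi\in[-1,1]$, every large $n$ and every $M$ exceeding a fixed power of $n$, we find an algebraic number $\alpha$ of degree at most $n$ and measure at most $M$ with $|\xi-\alpha|\le (M(\alpha)^nM^{\deg\alpha})^{-1/3}$. Diaz proved such an inequality with the exponent $0.006$, and no exponent above $1/2$ is admissible. When the degree and the logarithmic measure grow together, we obtain $7/9$ of the exponent suggested by Dirichlet's principle, for every transcendental real number. Both results come from a differential inequality for the number of integer polynomials that are small at $\xi$.
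\end{abstract}

\maketitle

{\footnotesize Math Subject Classification 2020: 11J13, 11J82, 11H06}

\section{The uniform problem: Introduction and main results}\label{intro}

Let $\xi$ be a transcendental real number. Denote by $w_n^*(\xi)$ the supremum of the numbers $w$ such that $|\xi-\alpha|<H(\alpha)^{-w-1}$ for infinitely many algebraic $\alpha$ of degree at most $n$, where $H$ is the naive height. Wirsing~\cite{wirsing} proved $w_n^*(\xi)\ge(n+1)/2$ and asked whether $w_n^*(\xi)\ge n$. Davenport and Schmidt~\cite{ds} confirmed this for $n=2$. The factor $1/2$ was first exceeded by Badziahin and Schleischitz~\cite{bs}, who obtained $1/\sqrt3$, and Po\"els~\cite{poels} then reached $1/(2-\log2)$.

These theorems concern a fixed degree, and they give no control over the heights at which the approximations occur. Applications to algebraic independence need both parameters to vary, see Roy and Waldschmidt~\cite{rw} and Laurent and Roy~\cite{lr}. Write $M(\alpha)$ for the Mahler measure of the minimal polynomial of $\alpha$ over $\ZZ$. Diaz~\cite{diaz} (see also~\cite[Chapter~8]{bugbook}) showed that for every complex $\xi$, every large $n$ and every $M\ge n+1$ that is large in terms of $|\xi|$, the system
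\begin{equation}\label{system}
\deg\alpha\le n,\qquad M(\alpha)\le M,\qquad
|\xi-\alpha|\le \bigl(M(\alpha)^{n}M^{\deg\alpha}\bigr)^{-c}
\end{equation}
has an algebraic solution $\alpha$ when $c=0.006$. This is the analogue, in higher degree, of Dirichlet's inequality $|\xi-p/q|\le 1/(qQ)$ with $q\le Q$. The right hand side has to depend on $\alpha$, because algebraic numbers of small degree and measure repel all others. Here and below $\alpha$ is allowed to be non-real.

At the extreme $\deg\alpha=n$, $M(\alpha)=M$, the bound in~\eqref{system} is $M^{-2cn}$. So Wirsing's factor $1/2$ corresponds to $c=1/4$, the factor $1/\sqrt3$ to $c=0.288\ldots$, and Wirsing's conjecture to $c=1/2$. Our main result shows that for real $\xi$ the value $1/4$ can be exceeded at every scale.

\begin{theorem}\label{A}
There is an absolute constant $C$ with the following property. For every $\xi\in[-1,1]$, every integer $n\ge C$ and every real $M\ge n^C$, the system~\eqref{system} has an algebraic solution with
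\[
c=\frac13 .
\]
The statement becomes false if $1/3$ is replaced by a number larger than $1/2$.
\end{theorem}

If we only ask for infinitely many approximations, the method gives more. For $\kappa>0$ put
\[
t_\kappa(\alpha)=\kappa\deg\alpha+\kappa^{-1}\log M(\alpha).
\]
For $\kappa=1$ this is the usual size from transcendence theory. Dirichlet's principle provides integer polynomials of size at most $t$ whose value at $\xi$ is at most $\exp(-(1/4-o(1))t^2)$ in modulus.

\begin{theorem}\label{B}
Let $\xi$ be a transcendental real number and $\kappa>0$. Then infinitely many algebraic numbers $\alpha$ satisfy
\[
|\xi-\alpha|\le\exp\Bigl(-\frac{7}{36}\,t_\kappa(\alpha)^2\Bigr).
\]
\end{theorem}

The table lists each exponent as a proportion of the value suggested by Dirichlet's principle.

\begin{center}
\begin{tabular}{|l|l|c|}
\hline
Setting & Source & Proportion\\ \hline
fixed large degree, infinitely many heights & \cite{wirsing} & $0.5$\\
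 & \cite{bs} & $0.577\ldots$\\
 & \cite{poels} & $0.765\ldots$\\ \hline
every large degree and measure & \cite{diaz} & $0.012$\\
 & Theorem~\ref{A} & $0.666\ldots$\\ \hline
infinitely many sizes & Theorem~\ref{B} & $0.777\ldots$\\ \hline
\end{tabular}
\end{center}

We do not settle Wirsing's conjecture, and our theorems do not improve the lower bound for $w_n^*(\xi)$ in fixed degree. We also leave open the best value of $c$ in $[1/3,1/2]$, and we do not compute $C$.

Our starting point is Wirsing's: if $\xi$ has no good algebraic approximation, then an integer polynomial that is small at $\xi$ has a small derivative there. From Po\"els~\cite{poels} we take the idea of using all such polynomials at once and raising the degree until their multiples fill the available space. The new step is to regard the number of these polynomials as a function of both the degree and the height. Its logarithm is asymptotically convex in each variable, and this allows us to bound its rate of growth at any given scale. In particular we never have to move to a special height at which two coprime polynomials are available. A common factor enters the estimate as an explicit term, which is then controlled by discriminants.

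\section{Counting polynomials with small values}

\subsection{The counting functions}\label{def}

A \emph{frame} is a sequence of triples $(\xi_\nu,N_\nu,h_\nu)$, $\nu\ge1$, where $\xi_\nu\in[-1,1]$, the $N_\nu$ are integers, and
\[
N_\nu\to\infty,\qquad h_\nu/\log N_\nu\to\infty .
\]
We fix a frame and omit the index $\nu$. To avoid repeated extraction of subsequences, all limits in $\nu$ are taken along a fixed non-principal ultrafilter. Assertions depending on $\nu$ are understood to hold on a set belonging to this ultrafilter. Note that any quantity of order $N\log N$ is $o(Nh)$.

Let $q\ge b\ge0$. For an integer $m\ge1$ and a real polynomial $P$ of degree less than $m$, set
\[
\|P\|_m=\max\Bigl\{H(P),\; e^{qNh}|P(\xi)|,\; \frac{e^{bNh}}{m}|P'(\xi)|\Bigr\},
\]
where $H(P)$ is the largest modulus of a coefficient. Since $|\xi|\le 1$ and $q\ge b$, the factor $1/m$ ensures that
\begin{equation}\label{shift}
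\|P\|_{m+1}\le\|P\|_m,\qquad \|XP\|_{m+1}\le\|P\|_m .
\end{equation}
Let $A(m,\ell)=A_{q,b}(m,\ell)$ be the set of $P\in\ZZ[X]$, zero included, with $\deg P<m$ and $\|P\|_m\le e^{\ell}$. Let $V(m,\ell)$ be its span over $\QQ$. For $x>0$ and $y\ge0$ define
\[
F(x,y)=F_{q,b}(x,y)=\lim\frac{\log\#A(\lfloor xN\rfloor,yh)}{Nh},
\qquad \Phi_{q,b}(\sigma)=F_{q,b}(\sigma,\sigma).
\]
Counting coefficients gives $0\le F(x,y)\le xy$. Comparison with the volume suggests the value $\sigma^2-q-b$ for $\Phi_{q,b}(\sigma)$, as long as this is positive.

\subsection{A new inequality}

The following theorem says, up to a term that accounts for a common factor, that a large excess over the expected value forces $\Phi_{q,b}$ to grow slowly. As usual, $M(G)$ is the Mahler measure of a polynomial $G$.

\begin{theorem}\label{key}
Let $q\ge b\ge0$ and $\sigma>0$, and assume that $\Phi_{q,b}(\sigma)>0$. Then there are real numbers $0\le s\le f\le\sigma$ and primitive polynomials $G=G_\nu\in\ZZ[X]$ with
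\begin{equation}\label{Gsize}
\deg G<\sigma N,\qquad \lim\frac{\log M(G)}{h}\le\sigma,\qquad
\lim\Bigl(\frac{\deg G}{N}+\frac{\log M(G)}{h}\Bigr)\le 2s,
\end{equation}
such that
\begin{equation}\label{slope}
\Phi_{q,b}(\sigma)-\Phi_{q,b}(\sigma-\delta)\le2(\sigma-f)\delta\qquad(0<\delta<\sigma)
\end{equation}
and
\begin{equation}\label{excess}
\Phi_{q,b}(\sigma)-\sigma^2+q+b\le f^2+\min\{q,\gamma\}+\min\{b,\gamma\}-2\sigma s .
\end{equation}
Here
\[
\gamma=\lim\frac{1}{Nh}\log\frac{M(G)}{|G(\xi)|}\in[0,\infty].
\]
\end{theorem}

The number $\gamma$ is non-negative because $|G(\xi)|\le2^{\deg G}M(G)$. In our applications the last three terms of~\eqref{excess} have a non-positive sum.

\section{Preparations and the lemma on subspaces}

\subsection{Growth of the counting functions}

Throughout this subsection $q\ge b\ge 0$ are fixed and $\Phi=\Phi_{q,b}$.

\begin{lemma}\label{basic}
The function $F$ has the following properties.
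\begin{enumerate}
\item[(i)] It is locally Lipschitz and non-decreasing in each variable. Its value is unchanged if $\lfloor xN\rfloor$ and $yh$ in the definition are altered by $o(N)$ and $o(h)$ respectively.
\item[(ii)] $F(x,y)\ge xy-q-b$.
\item[(iii)] It is convex in each variable.
\item[(iv)] $\Phi(\sigma+\delta)\ge\Phi(\sigma)+2\delta\sqrt{\Phi(\sigma)}$ for all $\sigma,\delta>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\lambda\ge0$. In a real normed space of dimension $k$, a ball of radius $e^\ell$ is covered by at most $(1+4e^{\lambda})^k$ balls of radius $e^{\ell-\lambda}/2$. Taking differences of the integer points in one small ball gives
\begin{equation}\label{cover}
\#A(m,\ell)\le(1+4e^{\lambda})^{\dim V(m,\ell)}\,\#A(m,\ell-\lambda).
\end{equation}
Taking differences of polynomials with the same top $a$ coefficients gives
\[
\#A(m,\ell)\le\#A(m+a,\ell)\le(2e^\ell+1)^a\,\#A\bigl(m,\ell+\log(2+2a)\bigr).
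\]
These two estimates imply (i).

(ii) There are at least $e^{m\ell}$ integer polynomials of degree less than $m$ with coefficients in $[0,e^\ell]$. Their points $(P(\xi),P'(\xi))$ lie in a union of at most $9m^2e^{(q+b)Nh}$ rectangles with sides $e^{\ell-qNh}$ and $me^{\ell-bNh}$. Two polynomials belonging to the same rectangle differ by an element of $A(m,\ell)$.

(iii) Let $0<a<m$. By~\eqref{shift}, the map $(P,Q)\mapsto P+X^aQ$ sends $A(m,\ell)^2$ into $A(m+a,\ell+\log2)$. If $(P_1,Q_1)$ and $(P_2,Q_2)$ have the same image, then $Q_1-Q_2$ has degree less than $m-a$. Hence
\[
\#A(m,\ell)^2\le\#A(m+a,\ell+\log 2)\cdot\#A\bigl(m-a,\ell+\log(2m)\bigr).
\]
Likewise, for a positive integer $T$, the map $(P,Q)\mapsto P+TQ$ gives
\[
\#A(m,\ell)^2\le\#A\bigl(m,\ell+\log(2T)\bigr)\cdot\#A\bigl(m,\ell+\log(2/T)\bigr).
\]
So $F$ is midpoint convex in each variable, and it is continuous by (i).

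(iv) We may assume $\Phi(\sigma)>0$. Put $m=\lfloor\sigma N\rfloor$ and let $P_0$ be a non-zero element of $A(m,\sigma h)$ of least norm. Define $z\in[0,\sigma]$ by $\sigma-z=\lim h^{-1}\log\|P_0\|_m$. Then $F(\sigma,\sigma-z)=0$ by (i), so $z>0$, and convexity in the second variable yields
\[
F(\sigma,\sigma+\delta)\ge\Phi(\sigma)+\delta\,\Phi(\sigma)/z .
\]
Now let $a=\lfloor\delta N\rfloor$ and consider the polynomials
\[
P+X^{m-\deg P_0}P_0S,
\]
where $P\in A(m,(\sigma+\delta)h)$ and $S\in\ZZ[X]$ satisfies $\deg S<a$ and $H(S)\le e^{zh}$. They are pairwise distinct, because the second summand has degree at least $m$ for every $S\neq0$. They lie in $A(m+a,(\sigma+\delta)h+o(h))$. Therefore
\[
\Phi(\sigma+\delta)\ge F(\sigma,\sigma+\delta)+\delta z
\ge\Phi(\sigma)+\delta\bigl(\Phi(\sigma)/z+z\bigr),
\]
and the last bracket is at least $2\sqrt{\Phi(\sigma)}$.
\end{proof}

\subsection{Principal subspaces}

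We call a subspace $V\subset\QQ[X]$ of finite dimension $k\ge1$ \emph{principal} if it is spanned by $G,XG,\ldots,X^{k-1}G$ for some polynomial $G$. The next lemma is a classical fact about Hilbert functions of binary forms. Growth estimates of this kind underlie the generalized resultants in~\cite[Section~5]{poels}.

\begin{lemma}\label{principal}
If $V\ne0$ is not principal, then $\dim(V+XV)\ge\dim V+2$.
\end{lemma}

\begin{proof}
Let $k=\dim V$. Considering degrees shows that $\dim(V+XV)\ge k+1$. We prove by induction on $k$ that equality makes $V$ principal. This is clear for $k=1$. For $k\ge2$, equality means that $U=\{P\in V:XP\in V\}$ has dimension $k-1$. As $U+XU\subset V$, the induction hypothesis shows that $U$ is spanned by $G,\ldots,X^{k-2}G$ for some $G$. Then $V$ contains the $k$ independent polynomials $G,\ldots,X^{k-1}G$.
\end{proof}

We also use two standard results. The first is Landau's inequality, which gives $M(P)\le\sqrt m\,H(P)$ for real polynomials of degree less than $m$. The second is Blichfeldt's theorem~\cite{blich}: if the integer points of a convex body $K\subset\RR^k$ do not lie in an affine hyperplane, then
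\begin{equation}\label{blich}
\#(K\cap\ZZ^k)\le k!\operatorname{vol}K+k .
\end{equation}

\section{Proof of Theorem~\ref{key}}

Write $\Phi=\Phi_{q,b}$, $m=\lfloor\sigma N\rfloor$ and $\ell=\sigma h$. For $j\ge m$ put $V_j=V(j,\ell)$ and $c_j=j-\dim V_j\ge0$. The assumption $\Phi(\sigma)>0$ gives $V_m\neq0$, and~\eqref{shift} gives $V_j+XV_j\subset V_{j+1}$. By Lemma~\ref{principal} we have $c_{j+1}\le c_j-1$ whenever $V_j$ is not principal. So there is a least $m'\ge m$ for which $V_{m'}$ is principal, and
\[
m'-m+c_{m'}\le c_m<m .
\]
Let $k=\dim V_{m'}$ and let $G$ be a primitive integer polynomial such that $G,\ldots,X^{k-1}G$ span $V_{m'}$. Then $\deg G\le c_{m'}$. By Gauss's lemma, each element of $A(m',\ell)$ equals $GS$ for some $S\in\ZZ[X]$ of degree less than $k$. In particular $M(G)\le\sqrt{m'}\,e^\ell$. Set
\[
f_1=\lim\frac{c_m}{N},\qquad \tau=\lim\frac{m'-m}{N},\qquad
x=\lim\frac{c_{m'}}{N},\qquad y=\lim\frac{\log M(G)}{h}.
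\]
These numbers are non-negative and satisfy
\begin{equation}\label{tau}
\tau+x\le f_1\le\sigma,\qquad y\le\sigma,\qquad \lim k/N=\sigma+\tau-x .
\end{equation}
The last limit is positive, since $\#A(m',\ell)\le(2e^\ell+1)^k$ and $\Phi(\sigma)>0$.

Define $f_2\le\sigma$ by letting $\sigma-f_2$ be the left derivative at $\sigma$ of the convex non-decreasing function $F(\,\cdot\,,\sigma)$. We put
\[
f=\frac{f_1+f_2}{2},\qquad s=\frac{x+y}{2},
\]
so that~\eqref{Gsize} holds. Convexity and~\eqref{cover} give, respectively,
\begin{align*}
F(\sigma,\sigma)-F(\sigma-\delta,\sigma)&\le(\sigma-f_2)\delta,\\
F(\sigma-\delta,\sigma)-F(\sigma-\delta,\sigma-\delta)&\le(\sigma-f_1)\delta .
\end{align*}
For the second line we used $V(j,\ell)\subset V_m$ for $j\le m$. The sum of the two lines is~\eqref{slope}.

To prove~\eqref{excess}, let $K\subset\RR^k$ be the convex body of real polynomials $S=s_0+\cdots+s_{k-1}X^{k-1}$ with $\|GS\|_{m'}\le e^\ell$. Its integer points correspond to the elements of $A(m',\ell)$. They include $0$ and span $\RR^k$. Suppose that $S,\tilde S\in K$ have the same coefficients of index greater than $j$. The Mahler measure is multiplicative and is at least the modulus of the leading coefficient, so
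\[
M(G)\,|s_j-\tilde s_j|\le M\bigl(G(S-\tilde S)\bigr)\le2\sqrt{m'}\,e^\ell .
\]
Thus, once the higher coefficients are given, $s_j$ is confined to an interval of length
\[
L=2\sqrt{m'}\,e^\ell/M(G)=\exp\bigl((\sigma-y)h+o(h)\bigr).
\]
We use this in two ways.

First let $0<\delta<\sigma+\tau-x$ and $a=\lfloor\delta N\rfloor$. The top $a$ coefficients of an integer point of $K$ take at most $(L+1)^a$ values. If they agree for $S$ and $\tilde S$, then $G(S-\tilde S)$ lies in $A(m'-a,\ell+\log(2m'))$. Hence
\[
F(\sigma+\tau,\sigma)-F(\sigma+\tau-\delta,\sigma)\le(\sigma-y)\delta .
\]
The left derivative of $F(\,\cdot\,,\sigma)$ at $\sigma+\tau$ is therefore at most $\sigma-y$. By convexity the same is true at $\sigma$, that is,
\begin{equation}\label{yf}
y\le f_2 .
\end{equation}
Together with~\eqref{tau} this shows $0\le s\le f\le\sigma$.

Secondly we bound the volume of $K$. Fubini's theorem gives $\operatorname{vol}K\le L^k$. If $G(\xi)\ne0$, there are two further bounds. For fixed $s_1,\ldots,s_{k-1}$, the condition on $(GS)(\xi)$ confines $s_0$ to an interval of length $2e^{\ell-qNh}/|G(\xi)|$. For fixed $s_2,\ldots,s_{k-1}$, the affine map
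\[
(s_0,s_1)\longmapsto\bigl((GS)(\xi),(GS)'(\xi)\bigr)
\]
has determinant $G(\xi)^2$, so $(s_0,s_1)$ lies in a set of area $4m'e^{2\ell-(q+b)Nh}/G(\xi)^2$. Altogether,
\[
\operatorname{vol}K\le L^k\min\Bigl\{1,\;\frac{M(G)}{|G(\xi)|}e^{-qNh},\;
\frac{M(G)^2}{|G(\xi)|^2}e^{-(q+b)Nh}\Bigr\}.
\]
Put $\psi=\min\{q,\gamma\}+\min\{b,\gamma\}$. Since $q\ge b$, we have
\[
\min\{0,\;\gamma-q,\;2\gamma-q-b\}=\psi-q-b .
\]
We apply~\eqref{blich}. The factor $k!$ is $e^{o(Nh)}$, and the summand $k$ is negligible because $F(\sigma+\tau,\sigma)>0$. We obtain
\[
F(\sigma+\tau,\sigma)\le(\sigma+\tau-x)(\sigma-y)+\psi-q-b .
\]
On the other hand, convexity gives $F(\sigma+\tau,\sigma)\ge\Phi(\sigma)+\tau(\sigma-f_2)$. Comparing the two estimates,
\[
\Phi(\sigma)-\sigma^2+q+b\le\psi-2\sigma s+xy+\tau(f_2-y).
\]
By~\eqref{tau} and~\eqref{yf}, the last two terms are at most
\[
xy+(f_1-x)(f_2-y)\le f_1f_2\le f^2 .
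\]
This proves~\eqref{excess}. \qed

\section{Proof of Theorems~\ref{A} and~\ref{B}}

\subsection{Two relations between values and roots}

Both estimates in this subsection are of a well-known type, compare~\cite{wirsing} and~\cite[Appendix~A]{bugbook}. Let $P$ be an integer polynomial of degree $d\ge1$ with $P(\xi)\neq0$, and let $\alpha$ be a root of $P$ nearest to $\xi$. The logarithmic derivative gives
\begin{equation}\label{der}
|P'(\xi)|\le\frac{d\,|P(\xi)|}{|\xi-\alpha|}.
\end{equation}

Suppose now that $P$ is irreducible, with leading coefficient $a$ and roots $\alpha=\alpha_1,\ldots,\alpha_d$. From $|\alpha-\alpha_j|\le2|\xi-\alpha_j|$ we get $|P(\xi)|\ge2^{1-d}|\xi-\alpha|\,|P'(\alpha)|$. For $d\ge2$ the discriminant is a non-zero integer, so Hadamard's inequality for the Vandermonde determinant of $\alpha_2,\ldots,\alpha_d$ yields
\[
1\le|P'(\alpha)|\,|a|^{d-2}\prod_{2\le i<j\le d}|\alpha_i-\alpha_j|
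\le|P'(\alpha)|\,d^{d/2}M(P)^{d-2}.
\]
For $d=1$ we have $|P'(\alpha)|\ge1$. In both cases
\[
\log\frac{M(P)}{|P(\xi)|}\le-\log|\xi-\alpha|+d\log M(P)+d\log(2d).
\]

We sum this over the irreducible factors $P_i$, counted with multiplicity, of the polynomial $G$ in Theorem~\ref{key}. Assume that $G(\xi)\ne0$, and let $\beta_i$ be a root of $P_i$ nearest to $\xi$. By~\eqref{Gsize},
\[
\sum_i\deg P_i\cdot\log M(P_i)\le\deg G\cdot\log M(G)\le(s^2+o(1))Nh,
\]
and we conclude that
\begin{equation}\label{gamma}
\gamma\le s^2+\lim\frac1{Nh}\sum_i\log\frac1{|\xi-\beta_i|}.
\end{equation}

\subsection{Deduction of the theorems}

\begin{proof}[Proof of Theorem~\ref{A}]
Suppose that no constant $C$ works. Then there is a sequence of counterexamples $(\xi,n,M)$ for which $N=n$ and $h=\log M$ define a frame. For each of them,
\begin{equation}\label{hypA}
\log\frac{1}{|\xi-\alpha|}<\frac13\bigl(N\log M(\alpha)+h\deg\alpha\bigr)
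\end{equation}
whenever $\deg\alpha\le N$ and $\log M(\alpha)\le h$. For $5/6\le\sigma\le1$ put
\[
q=\frac{25}{36},\qquad b(\sigma)=q-\frac23\sigma,\qquad\Phi=\Phi_{q,0},\qquad
D(\sigma)=\Phi(\sigma)-\sigma^2+q+b(\sigma).
\]
Then $1/36\le b(\sigma)\le5/36$. Lemma~\ref{basic}(ii) shows that $D(\sigma)\ge b(\sigma)$, and that $\Phi(\sigma)>0$ for $\sigma>5/6$.

Fix $\sigma\in(5/6,1)$ and write $b=b(\sigma)$. We first claim that
\begin{equation}\label{same}
\Phi_{q,b}(\rho)=\Phi(\rho)\qquad(0<\rho\le\sigma).
\end{equation}
Let $\rho<\sigma$ and $m=\lfloor\rho N\rfloor$, and let $P\in A_{q,0}(m,\rho h)$ be non-constant. Its roots have degree less than $\rho N$ and logarithmic measure at most $\rho h+o(h)$. By~\eqref{hypA} they are at distance at least $e^{-2\sigma Nh/3}$ from $\xi$. So~\eqref{der} gives $e^{bNh}|P'(\xi)|/m\le e^{qNh}|P(\xi)|$. Hence $A_{q,b}(m,\rho h)=A_{q,0}(m,\rho h)$. This proves~\eqref{same} for $\rho<\sigma$, and the case $\rho=\sigma$ follows by continuity.

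We may now apply Theorem~\ref{key}. By~\eqref{Gsize}, the roots of $G$ satisfy~\eqref{hypA}. So $G(\xi)\neq0$, and~\eqref{gamma} gives
\[
\gamma\le\frac23s+s^2 .
\]
If $s\le1/6$, then $2\gamma\le5s/3\le2\sigma s$. If $1/6\le s\le\sigma$, then
\[
2\sigma s-\gamma\ge s\Bigl(2\sigma-\frac23-s\Bigr)\ge\frac5{36}\ge b,
\]
since the middle expression is concave in $s$ and is at least $5/36$ at both endpoints. In either case $\min\{q,\gamma\}+\min\{b,\gamma\}\le2\sigma s$, so~\eqref{excess} gives $D(\sigma)\le f^2$.

The Lipschitz function $\Phi$ is differentiable almost everywhere. Combining the bound for $f$ with~\eqref{slope}, \eqref{same} and Lemma~\ref{basic}(iv), we find that
\begin{equation}\label{ode}
2\sqrt{\Phi(\sigma)}\le\Phi'(\sigma)\le2\sigma-2\sqrt{D(\sigma)}
\end{equation}
for almost all $\sigma\in[5/6,1]$. By continuity,
\begin{equation}\label{sum}
\sqrt{\Phi(\sigma)}+\sqrt{D(\sigma)}\le\sigma
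\end{equation}
on the whole interval.

The function $v=\sqrt D$ is at least $1/6$, hence Lipschitz. The upper bound in~\eqref{ode} gives $D'\le-2v-2/3$. With the increasing function $T(v)=v-\frac13\log(1+3v)$, this says that $(T\circ v)'\le-1$ almost everywhere. Integrating over $[5/6,1]$, we get
\[
T\bigl(v(5/6)\bigr)\ge T(1/6)+\frac16>T(1/2),
\]
where the last inequality is equivalent to $\log(5/3)>1/2$. Therefore
\[
D(5/6)>\frac14,\qquad\Phi(5/6)=D(5/6)-\frac5{36}>\frac19 .
\]
At $\sigma=5/6$ the left hand side of~\eqref{sum} thus exceeds $1/2+1/3=5/6$. This contradiction proves the first assertion.

For the second, let $c>1/2$ and fix any $n\ge(c-1/2)^{-1}$. For integers $1\le d\le n$ and $0\le j\le\log M$, there are $O_n(e^{(d+1)j})$ algebraic numbers of degree $d$ with $j\le\log M(\alpha)<j+1$. Since $2dj\le nj+d\log M$, we have
\[
(d+1)j-c(nj+d\log M)\le-\Bigl(c-\frac12\Bigr)\log M .
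\]
So the real $\xi$ for which~\eqref{system} is solvable form a set of Lebesgue measure $O_n(M^{1/2-c}\log M)$. For large $M$ this set does not cover $[-1,1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Suppose that there are only finitely many solutions. Then there is a constant $C_0\ge0$ such that
\begin{equation}\label{hypB}
\log\frac1{|\xi-\alpha|}\le\frac7{36}\,t_\kappa(\alpha)^2+C_0
\end{equation}
for all algebraic $\alpha$. As $t_\kappa(1/\alpha)=t_\kappa(\alpha)$, the same holds for $1/\xi$ with another constant, so we may assume $|\xi|\le1$. We use the frame given by this $\xi$ and $N=\nu$, $h=\kappa^2\nu$. An algebraic number of degree $xN$ and logarithmic measure $yh$ then has $t_\kappa^2=(x+y)^2Nh$. Put
\[
q=1.21,\qquad b(\sigma)=q-\frac79\sigma^2,\qquad\sigma^*=\frac{3.3}{\sqrt7},
\]
so that $b(\sigma^*)=0$. Define $\Phi=\Phi_{q,0}$ and $D$ on $[1,\sigma^*]$ as in the previous proof.

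Fix $\sigma\in(1,\sigma^*)$ and write $b=b(\sigma)$, so that $0<b<0.433$. As before, \eqref{der} and~\eqref{hypB} imply~\eqref{same}. Suppose first that $\Phi(\sigma)>0$, and apply Theorem~\ref{key}. The sizes $t_\kappa(\beta_i)$ add up to at most $(2s+o(1))\sqrt{Nh}$, and there are $O(N)$ of them. Hence~\eqref{gamma} and~\eqref{hypB} give
\[
\gamma\le s^2+\frac79s^2=r^2,\qquad\text{where } r=\frac43s .
\]
We have
\[
\min\{q,r^2\}+\min\{b,r^2\}\le\frac32r\le2\sigma s .
\]
Indeed, for $r\le3/4$ the left hand side is at most $2r^2\le3r/2$. For $3/4\le r\le1.1$ it is at most $r^2+0.433$, which is below $3r/2$ at both endpoints and hence in between. For $r\ge1.1$ it is at most $1.643<3r/2$. So $D(\sigma)\le f^2$, and~\eqref{ode} holds at $\sigma$ if $\Phi$ is differentiable there.

Suppose next that $\Phi(\sigma)=0$ and that $\Phi$ is differentiable at $\sigma$. Then $\Phi'(\sigma)=0$ and $D(\sigma)\le q+b-1<\sigma^2$, so~\eqref{ode} holds as well. Consequently~\eqref{ode} is valid almost everywhere on $[1,\sigma^*]$, and~\eqref{sum} is valid everywhere on it.

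Put $z(\sigma)=\sqrt{D(\sigma)}/\sigma$. This function is positive and locally Lipschitz on $[1,\sigma^*)$, because $D\ge b$. The upper bound in~\eqref{ode} gives $D'\le-2\sqrt D-14\sigma/9$, that is,
\[
\frac{z\,z'}{z^2+z+7/9}\le-\frac1\sigma .
\]
Integration yields $J(z(1))\ge\log\sigma^*>0.22$, where
\begin{align*}
J(z)&=\int_0^z\frac{u\,du}{u^2+u+7/9}\\
&=\frac12\log\frac{9z^2+9z+7}{7}
-\frac3{\sqrt{19}}\Bigl(\arctan\frac{6z+3}{\sqrt{19}}-\arctan\frac3{\sqrt{19}}\Bigr).
\end{align*}
On the other hand $\Phi(1)=z(1)^2+1-q-b(1)$, while~\eqref{sum} gives $\Phi(1)\le(1-z(1))^2$. Thus
\[
z(1)\le\frac{q+b(1)}2<0.8212 .
\]
Since $J$ is increasing and $J(0.8212)<0.217$, we have reached a contradiction.
\end{proof}

\end{document}
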